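\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{babel}
\usepackage{mathtools}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tX}{\widetilde{X}}

\begin{document}
\title{The stability threshold of the sign-of-innovations filter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
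A linear-Gaussian signal is estimated from one bit per time step, which records whether the observation exceeds its conditional mean given the earlier bits. For signals with a single unstable eigenvalue $\lambda$, it is shown that the optimal filter has bounded mean square error if and only if $|\lambda|<\sqrt{e}$. The modified Riccati recursion commonly used to describe this filter therefore predicts the wrong threshold. For moments of order $r\geq1$ the threshold is $\min\{2,e^{1/r}\}$, and with $K$ bits per step all thresholds are raised to the power $K$. For general detectable signals a sufficient condition is given in terms of the product of the unstable eigenvalues. It does not involve the dimension, and among conditions of its form it is optimal up to a universal factor. The proofs use log-concavity of the filtering distributions in place of a Gaussian approximation.
\end{abstract}

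\section{Introduction}

\subsection{Setting}

Consider a \emph{signal} $(X_t)_{t\geq0}$ in $\R^d$ and scalar \emph{observations} $(Y_t)_{t\geq0}$ given by
\begin{equation}
X_{t+1}=AX_t+W_t,\qquad Y_t=c^TX_t+V_t,\label{eq:model}
\end{equation}
where $A$ is a real $d\times d$ matrix and $c\in\R^d\setminus\{0\}$. The variables $X_0,W_0,V_0,W_1,V_1,\ldots$ are independent and Gaussian, with $W_t\sim\mathcal{N}(0,Q)$ and $V_t\sim\mathcal{N}(0,R)$. The matrices $Q$ and $\Cov(X_0)$ are positive definite, and $R\geq0$.

The estimator does not see $Y_t$. It receives $K\geq1$ bits about each observation, defined recursively by
\begin{equation}
B_n\coloneqq\mathbf{1}\left\{Y_{\lfloor n/K\rfloor}>\E[Y_{\lfloor n/K\rfloor}\,|\,\F_n]\right\},\qquad\F_n\coloneqq\sigma(B_0,\ldots,B_{n-1}),\qquad n\geq0,\label{eq:bits}
\end{equation}
with $\F_0$ trivial. When $K=1$, $B_t$ is the sign of the innovation at time $t$. The \emph{sign-of-innovations filter} is the conditional law of the signal given the bits, and its prediction error is
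\begin{equation}
\tX_t\coloneqq X_t-\E[X_t\,|\,\F_{Kt}].\label{eq:error}
\end{equation}
The question addressed here is: for which $A$ does this error remain bounded as $t\to\infty$?

Coding by conditional means goes back to \cite{wong}, where mean square stability was obtained at sufficiently high rates for a restricted model. The scheme (\ref{eq:bits}) was proposed for sensor networks in \cite{ribeiro} with $K=1$ and in \cite{msechu} with general $K$; see also \cite{you}. It suits that setting because the sensor needs only its current observation and a broadcast threshold. These papers on sensor networks treat the conditional law as if it were Gaussian, and arrive at the modified Riccati recursion
\begin{equation}
P_{t+1}=AP_tA^T+Q-\left[1-\left(1-\frac{2}{\pi}\right)^{K}\right]\frac{AP_tcc^TP_tA^T}{c^TP_tc+R}\label{eq:riccati}
\end{equation}
for the error covariance. Recursions of this type also arise in filtering with lost observations \cite{sinopoli}.

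It was found in \cite{sh1} that the filter built on the Gaussian approximation can diverge even when (\ref{eq:riccati}) converges. In the same simulations a particle approximation of the exact filter did appear to follow (\ref{eq:riccati}). The exact conditional law was identified in \cite{sh2}, where the lack of provable error bounds for partially observed signals under this information pattern was singled out as an important problem.

Other coding schemes are better understood. By the data-rate theorem \cite{nair}, a suitably designed coder achieves bounded mean square error when the product of the moduli of the unstable eigenvalues is less than $2^K$, and no coder does when it is greater. The coders of \cite{nair,yuksel} are constructed for this purpose, with explicit rules for expanding and contracting the quantizer, and \cite{leong} proves stability of a quantized-innovations scheme at sufficiently high rates. None of these results locates the stability boundary of (\ref{eq:bits}), and we know of no earlier determination of it, even for $d=K=1$.

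Theorem \ref{thm:one} determines this boundary for every detectable signal with one unstable mode. Theorem \ref{thm:several} gives sufficient and necessary conditions when there are several unstable modes. These two conditions do not coincide, and the exact stability region in that case is left open.

\subsection{Outline of the approach}

Each bit confines the underlying Gaussian variables to a half-space, so the filtering distributions are log-concave. Preservation of log-concavity by a quantized filter was used in \cite{khina} to design quantizers. Here it is used to control the error, in two ways.

Firstly, a cut through the mean of a log-concave law leaves mass at least $1/e$ on each side \cite{grunbaum}. Every string of $n$ bits therefore has probability at least $e^{-n}$, and a bound on a moment of the error becomes a bound on the step taken by the estimator along \emph{every} string. If the signal expands too quickly, these steps are too short to follow a Gaussian into its tail. This gives instability.

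Secondly, when the error is large the noise is negligible, and the filter repeatedly splits a fixed log-concave law at its conditional means. This procedure defines the martingale of \cite{simons}. For general laws on a bounded interval its worst-case mean square error after $n$ splittings is known to decay at rate $2^{-n}$ \cite[Thm.~18]{zhang}. We show that for log-concave laws, bounded or not, the error is at most a universal constant times $e^{-n}$ times the variance. This rate matches the one in the instability argument, and gives stability.

\subsection{Notation and conventions}

The Euclidean norm, and the modulus of a complex number, are written $|\cdot|$. The length of an interval $I$ is $|I|$. For $r\geq1$ we put $\|Z\|_r\coloneqq(\E|Z|^r)^{1/r}$ and
\[
g_r\coloneqq\min\{2,e^{1/r}\}.
\]
We shall often use the fact that for any $\G$-measurable $Z'$,
\begin{equation}
\|Z-\E[Z\,|\,\G]\|_r\leq2\|Z-Z'\|_r.\label{eq:nearbest}
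\end{equation}
A density is log-concave if its logarithm is a concave function with values in $[-\infty,\infty)$. The \emph{atoms} of $\F_n$ are the $2^n$ events on which $B_0,\ldots,B_{n-1}$ take prescribed values. The order $\preceq$ on symmetric matrices is the positive semidefinite one. The spectral radius of $A$ is $\rho(A)$, and
\[
M(A)\coloneqq\prod_{i=1}^d\max\{1,|\lambda_i|\},
\]
where $\lambda_1,\ldots,\lambda_d$ are the eigenvalues of $A$. Constants $C$ may change from line to line and may depend on $r$, $K$ and the model, but not on time. Constants $C_r$ depend only on $r$.

\section{Signals with one unstable mode}

\subsection{Main result}

\begin{assumption}\label{assu:one}
Counted with algebraic multiplicity, $A$ has exactly one eigenvalue $\lambda$ with $|\lambda|\geq1$, and the corresponding eigenvector $v$ satisfies $c^Tv\neq0$.
\end{assumption}

\begin{thm}\label{thm:one}
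Under assumption \ref{assu:one},
\begin{equation}
\sup_{t\geq0}\E|\tX_t|^2<\infty\quad\Longleftrightarrow\quad|\lambda|<e^{K/2}.\label{eq:main}
\end{equation}
Moreover, for every $r\geq1$, $\sup_t\|\tX_t\|_r<\infty$ if $|\lambda|<g_r^K$, and in all cases
\begin{equation}
\limsup_{t\to\infty}\|\tX_t\|_r^{1/t}=\max\left\{1,\frac{|\lambda|}{g_r^K}\right\}.\label{eq:growth}
\end{equation}
\end{thm}

\subsection{Proof of theorem \ref{thm:one}}

We begin with some facts about a real random variable $Z$ with a log-concave density $f$, mean $\mu$ and variance $\sigma^2$. Put
\[
S(x)\coloneqq\Pb(Z>x),\qquad T(x)\coloneqq\E(Z-x)_+,\qquad m(x)\coloneqq\frac{T(x)}{S(x)}=\E[Z-x\,|\,Z>x],
\]
the last being defined where $S(x)>0$. Recall from \cite{prekopa} that marginals of log-concave functions are log-concave.

\begin{lem}\label{lem:facts}
Let $Z$ be as above and $r\geq1$.

1) $e^{-1}\leq S(\mu)\leq1-e^{-1}$ and $\sup f\leq1/\sigma$.

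2) The functions $S$, $1-S$ and $T$ are log-concave, and $m$ is nonincreasing. If $S(x)>0$ and $y\geq0$, then
\begin{equation}
T(x+y)\leq T(x)e^{-y/m(x)},\qquad\E(Z-x)_+^r\leq\Gamma(r+1)S(x)m(x)^r.\label{eq:tail}
\end{equation}

3) With $B\coloneqq\mathbf{1}\{Z>\mu\}$, $\E\Var(Z\,|\,B)\leq\sigma^2/2$. Also $\sigma\leq2\|Z-\mu\|_1$, $m(\mu)\leq e\sigma$ and $\|Z-\mu\|_r\leq C_r\sigma$.
\end{lem}

\begin{proof}
Part 1) is \cite[Lem.~5.4 and 5.5]{lv}; its first statement is Gr\"unbaum's inequality.

For 2), $S(x)=\int\mathbf{1}\{z>x\}f(z)\,\mathrm{d}z$ and $T(x)=\int\mathbf{1}\{z>x\}S(z)\,\mathrm{d}z$ are marginals of log-concave functions, and likewise $1-S$. Since $(\log T)'=-1/m$, concavity of $\log T$ gives the monotonicity of $m$ and the first inequality in (\ref{eq:tail}). The second is an equality for $r=1$. For $r>1$ it follows from the first and $\E(Z-x)_+^r=r(r-1)\int_0^\infty y^{r-2}T(x+y)\,\mathrm{d}y$.

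For 3), let $p=S(\mu)$ and $\tau=T(\mu)=\frac12\|Z-\mu\|_1$. Applying (\ref{eq:tail}) with $r=2$ to $Z$ and to $-Z$,
\[
\sigma^2\leq\frac{2\tau^2}{p}+\frac{2\tau^2}{1-p}=2\Var(\E[Z\,|\,B]).
\]
This is the first claim, and the second follows since $p(1-p)\geq1/(2e)$. Next, $m(\mu)=\tau/p\leq e\sigma$. The last claim then follows from (\ref{eq:tail}) for $Z$ and $-Z$.
\end{proof}

Sharp moment comparisons related to part 3) can be found in \cite{mrtt}.

\begin{lem}\label{lem:atoms}
Every atom $H$ of $\F_n$ has positive probability. Conditionally on $H$, any linear combination of finitely many of the $Y_t$ and the coordinates of the $X_t$ has a log-concave density, provided its unconditional variance is positive. Each of the two atoms of $\F_{n+1}$ contained in $H$ has probability at least $\Pb(H)/e$.
\end{lem}

\begin{proof}
We argue by induction on $n$. On $H$ the thresholds in (\ref{eq:bits}) for the first $n$ bits are constants. So $H$ is the event that a finite-dimensional Gaussian vector lies in an intersection of half-spaces. If $\Pb(H)>0$, the conditional law of that vector, enlarged by any further noise variables, is log-concave, and the second claim follows by taking a marginal. Each $Y_t$ has positive variance, so part 1) of lemma \ref{lem:facts} gives the third claim, which continues the induction.
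\end{proof}

The rest of the proof has four steps.
\begin{enumerate}
\item Proposition \ref{prop:static} in section \ref{subsec:static} bounds the error made when a fixed log-concave law is split repeatedly at its conditional means.
\item Proposition \ref{prop:upper} in section \ref{subsec:drift} transfers this bound to the filter, over blocks of time of fixed length. It gives stability for $|\lambda|<g_r^K$ and the upper bound in (\ref{eq:growth}).
\item Proposition \ref{prop:lower} in section \ref{subsec:lower} gives the lower bound in (\ref{eq:growth}).
\item Proposition \ref{prop:critical} in section \ref{subsec:critical} shows that the mean square error is unbounded when $|\lambda|=e^{K/2}$.
\end{enumerate}
Since $g_2=\sqrt{e}$, propositions \ref{prop:upper}--\ref{prop:critical} together prove theorem \ref{thm:one}.

\subsection{Splitting a log-concave law at its means}\label{subsec:static}

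Let $Z$ be as in lemma \ref{lem:facts}. Start from the partition $\mathcal{P}_0=\{\R\}$, and obtain $\mathcal{P}_{n+1}$ by splitting each interval $I\in\mathcal{P}_n$ at $\E[Z\,|\,Z\in I]$. Write $Z^{(n)}$ for the conditional mean of $Z$ given the interval of $\mathcal{P}_n$ that contains it.

\begin{prop}\label{prop:static}
For every $r\geq1$ and $n\geq0$,
\begin{equation}
\|Z-Z^{(n)}\|_r\leq D_n\sigma,\qquad D_n\coloneqq C_r(n+1)^{1/r}g_r^{-n}.\label{eq:static}
\end{equation}
There is a universal constant $\kappa$ such that $\|Z-Z^{(n)}\|_2\leq\kappa e^{-n/2}\sigma$ for all $n\geq0$.
\end{prop}

\begin{proof}
The case $n=0$ is in lemma \ref{lem:facts}, so let $n\geq1$. By reflection it suffices to bound the contribution of the event $\{Z>\mu\}$. Define
\[
\theta_0\coloneqq\mu,\qquad\theta_{j+1}\coloneqq\theta_j+m(\theta_j),\qquad I_j\coloneqq(\theta_j,\theta_{j+1}].
\]
The part of $\mathcal{P}_n$ to the right of $\mu$ consists of $(\theta_{n-1},\infty)$ and, for $0\leq j\leq n-2$, the intervals obtained from $I_j$ by $n-2-j$ further rounds of splitting.

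\emph{The outermost intervals.} Taking $y=m(x)$ in (\ref{eq:tail}) gives $T(\theta_{j+1})\leq T(\theta_j)/e$. Since $T(\mu)\leq\sigma$ and $m(\theta_j)\leq m(\mu)\leq e\sigma$,
\begin{equation}
S(\theta_j)m(\theta_j)^r=T(\theta_j)m(\theta_j)^{r-1}\leq C_r\sigma^re^{-j}.\label{eq:chain}
\end{equation}
By (\ref{eq:nearbest}), (\ref{eq:tail}) and (\ref{eq:chain}), the interval $(\theta_{n-1},\infty)$ contributes at most $C_r\sigma^re^{-n}$ to $\E|Z-Z^{(n)}|^r$.

\emph{The density on $I_j$.} Part 1) of lemma \ref{lem:facts}, applied to $Z$ given $Z>\theta_j$ and to $Z$ itself, shows that on $I_j$,
\begin{equation}
S\geq S(\theta_j)/e,\qquad1-S\geq1/e.\label{eq:Sbounds}
\end{equation}
By log-concavity of $S$ and $1-S$, the ratio $f/S$ is nondecreasing and $f/(1-S)$ is nonincreasing. So for $x<y$ in $I_j$,
\[
\frac{f(x)}{f(y)}\leq\frac{S(x)}{S(y)}\leq e,\qquad\frac{f(y)}{f(x)}\leq\frac{1-S(y)}{1-S(x)}\leq e.
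\]
In particular $f\leq eS(\theta_j)/|I_j|$ on $I_j$.

If $(\log f)'(x)=-a<0$, then $f(x+y)\leq f(x)e^{-ay}$ for $y\geq0$, whence $S(x)\leq f(x)/a$. The same reasoning applies to the left of $x$, so $|(\log f)'|\leq f/\min\{S,1-S\}$ almost everywhere. With (\ref{eq:Sbounds}) this gives $|(\log f)'|\leq e^2/|I_j|$ on $I_j$. The oscillation $\omega(J)$ of $\log f$ over an interval $J\subseteq I_j$ thus satisfies
\begin{equation}
\omega(J)\leq\min\left\{1,e^2|J|/|I_j|\right\}.\label{eq:osc}
\end{equation}

\emph{The descendants of $I_j$.} The conditional density of $Z$ on $J$ lies between $e^{-\omega(J)}/|J|$ and $e^{\omega(J)}/|J|$. Each of the two pieces into which $J$ is split therefore has length between $e^{-\omega(J)}|J|/2$ and $e^{\omega(J)}|J|/2$.

By the lower bound and $\omega(J)\leq1$, each piece has length at most $q|J|$, where $q=1-1/(2e)$. So by (\ref{eq:osc}), the oscillations along any nested sequence of descendants of $I_j$ sum to at most $e^2/(1-q)=2e^3$. By the upper bound, every interval obtained from $I_j$ in $l$ rounds then has length at most $\exp(2e^3)2^{-l}|I_j|$.

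Since $|I_j|=m(\theta_j)$ and $\Pb(Z\in I_j)\leq S(\theta_j)$, it follows from (\ref{eq:chain}) that $I_j$ contributes at most $C_r\sigma^re^{-j}2^{-r(n-j)}$. Altogether,
\[
\E|Z-Z^{(n)}|^r\leq C_r\sigma^r\sum_{j=0}^ne^{-j}2^{-r(n-j)}.
\]
Each summand is at most $g_r^{-rn}$, which proves (\ref{eq:static}). For $r=2$ the sum is at most $e^{-n}/(1-e/4)$.
\end{proof}

\subsection{A drift inequality for the error}\label{subsec:drift}

The next lemma shows that proposition \ref{prop:static} survives a perturbation of the variable being compared with its mean. No independence is assumed.

\begin{lem}\label{lem:robust}
Let $Z$ be as in lemma \ref{lem:facts}, and let $N_0,\ldots,N_{n-1}\in L^r$ be random variables on the same probability space. Let $\G_0$ be trivial, and let $\G_{i+1}$ be generated by $\G_i$ and the bit $\mathbf{1}\{Z+N_i>\E[Z+N_i\,|\,\G_i]\}$. Then
\[
\|Z-\E[Z\,|\,\G_n]\|_r\leq4D_n\sigma+C_{n,r}\sum_{i=0}^{n-1}\|N_i\|_r,
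\]
where $C_{n,r}$ depends only on $n$ and $r$.
\end{lem}

\begin{proof}
We may assume $\mu=0$ and $\sigma=1$. Put $\delta=\sum_i\|N_i\|_r$. For a binary string $b$ of length $i\leq n$, let $H'_b$ be the event that the first $i$ bits equal $b$, and let $H_b$ be the corresponding event when all the $N_j$ are replaced by zero. Let $\Delta_i$ be the probability that the perturbed and unperturbed strings of length $i$ differ. Then $\Delta_0=0$, $\Pb(H_b\triangle H'_b)\leq\Delta_i$, and $\Pb(H_b)\geq e^{-n}$ by lemma \ref{lem:facts}.

Suppose that $i<n$ and $\Delta_i\leq e^{-n}/2$. By the Cauchy--Schwarz inequality, $|\E[Z;H'_b]-\E[Z;H_b]|\leq\sqrt{\Delta_i}$, and so
\[
\bigl|\E[Z+N_i\,|\,H'_b]-\E[Z\,|\,H_b]\bigr|\leq\eta_i\coloneqq C'_n(\sqrt{\Delta_i}+\delta),
\]
where $C'_n$ depends only on $n$. If the first $i$ bits agree and the next ones differ, then either $|N_i|>\sqrt\delta$, or $Z$ is within $\eta_i+\sqrt\delta$ of one of the $2^i$ numbers $\E[Z\,|\,H_b]$. The density of $Z$ is at most $1$, so
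\[
\Delta_{i+1}\leq\Delta_i+\sqrt\delta+2^{i+1}(\eta_i+\sqrt\delta).
\]
By induction, $\Delta_n\to0$ as $\delta\to0$, uniformly in the law of $(Z,N_0,\ldots,N_{n-1})$.

Define the $\G_n$-measurable variable $Z'$ to be $\E[Z\,|\,H_b]$ on $H'_b$, for each $b$ of length $n$. Both $Z'$ and $Z^{(n)}$ are bounded in modulus by $e^{n/2}$, and they agree outside an event of probability $\Delta_n$. Hence there is $\delta_0>0$, depending only on $n$ and $r$, such that for $\delta\leq\delta_0$,
\[
\|Z-Z'\|_r\leq D_n+2e^{n/2}\Delta_n^{1/r}\leq2D_n.
\]
In this case the claim follows from (\ref{eq:nearbest}). If $\delta>\delta_0$, then $\|Z-\E[Z\,|\,\G_n]\|_r\leq2\|Z\|_r\leq2C_r\delta/\delta_0$.
\end{proof}

\begin{prop}\label{prop:upper}
Let assumption \ref{assu:one} hold and let $r\geq1$. Then $\limsup_t\|\tX_t\|_r^{1/t}\leq\max\{1,|\lambda|/g_r^K\}$. If $|\lambda|<g_r^K$, then $\sup_t\|\tX_t\|_r<\infty$.
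\end{prop}

\begin{proof}
The eigenvalue $\lambda$ is real and simple. Scale $v$ so that $c^Tv=1$, and choose $u$ with $A^Tu=\lambda u$ and $u^Tv=1$. Write $Z_t=u^TX_t$ and $U_t=X_t-Z_tv$. Then
\[
Z_{t+1}=\lambda Z_t+u^TW_t,\qquad Y_t=Z_t+c^TU_t+V_t.
\]
The process $U_t$ is a Gaussian autoregression with matrix $A-\lambda vu^T$, whose spectral radius is less than one, so $\sup_t\|U_t\|_r<\infty$. It is therefore enough to prove the claims for
\[
\varepsilon_t\coloneqq\|Z_t-\E[Z_t\,|\,\F_{Kt}]\|_r.
\]

Fix a block length $\ell\geq1$ and let $n=K\ell$. For $0\leq i<n$ and $s=\lfloor i/K\rfloor$, put
\[
N_i\coloneqq\lambda^{-s}Y_{t+s}-Z_t=\sum_{k=0}^{s-1}\lambda^{-k-1}u^TW_{t+k}+\lambda^{-s}(c^TU_{t+s}+V_{t+s}).
\]
The norms $\|N_i\|_r$ are bounded uniformly in $t$.

Condition on an atom $H$ of $\F_{Kt}$. By lemma \ref{lem:atoms}, $Z_t$ then has a log-concave density. Up to null sets, $B_{Kt},\ldots,B_{Kt+n-1}$ generate the sigma algebra $\G_n$ of lemma \ref{lem:robust}, since a negative factor $\lambda^{-s}$ merely exchanges the two values of a bit. Apply that lemma under $\Pb(\cdot\,|\,H)$. By lemma \ref{lem:facts}, the conditional standard deviation of $Z_t$ is at most twice the conditional $L^r$ norm of $Z_t-\E[Z_t\,|\,H]$. Taking the $L^r$ norm over $H$ gives
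\[
\|Z_t-\E[Z_t\,|\,\F_{K(t+\ell)}]\|_r\leq8D_{K\ell}\,\varepsilon_t+C,
\]
with $C$ depending on $\ell$ but not on $t$. Since $Z_{t+\ell}-\lambda^\ell Z_t$ is bounded in $L^r$ uniformly in $t$, we obtain
\begin{equation}
\varepsilon_{t+\ell}\leq8|\lambda|^\ell D_{K\ell}\,\varepsilon_t+C,\qquad t\geq0.\label{eq:drift}
\end{equation}
Finally, $(8|\lambda|^\ell D_{K\ell})^{1/\ell}\to|\lambda|/g_r^K$ as $\ell\to\infty$. Both claims follow by taking $\ell$ large and iterating (\ref{eq:drift}).
\end{proof}

\subsection{A lower bound on the growth of the error}\label{subsec:lower}

Assumption \ref{assu:one} is not needed in this section or the next. Suppose only that $\rho(A)>1$. Let $\lambda\in\mathbb{C}$ be an eigenvalue with $|\lambda|=\rho(A)$, and choose $u\in\mathbb{C}^d$ with $A^Tu=\lambda u$ and $\operatorname{Re}u\neq0$. Define
\begin{equation}
\xi\coloneqq\lim_{t\to\infty}\lambda^{-t}u^TX_t=u^TX_0+\sum_{s=0}^\infty\lambda^{-s-1}u^TW_s,\qquad\xi_n\coloneqq\E[\xi\,|\,\F_n].\label{eq:xi}
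\end{equation}
Then $\operatorname{Re}\xi$ is Gaussian with positive variance. The variables $W_s$, $s\geq t$, are independent of $\F_{Kt}$, so
\[
\xi-\xi_{Kt}=\lambda^{-t}u^T\tX_t+\sum_{s\geq t}\lambda^{-s-1}u^TW_s.
\]
Together with (\ref{eq:nearbest}), this shows that
\begin{equation}
\|\xi-\xi_n\|_r\leq C|\lambda|^{-n/K}\left(1+\|\tX_{\lfloor n/K\rfloor}\|_r\right),\qquad n\geq0.\label{eq:xi_error}
\end{equation}

\begin{prop}\label{prop:lower}
For any $A$ and $r\geq1$, $\limsup_t\|\tX_t\|_r^{1/t}\geq\max\{1,\rho(A)/g_r^K\}$.
\end{prop}

\begin{proof}
The error $\tX_{t+1}$ is the sum of $W_t$ and an independent centred variable, so $\|\tX_{t+1}\|_r\geq\|W_t\|_r$ and the upper limit is at least $1$. We may thus assume $\rho(A)>1$. Let $a$ be any number greater than the upper limit, and put $\beta=(a/|\lambda|)^{1/K}$. By (\ref{eq:xi_error}),
\begin{equation}
\|\xi-\xi_n\|_r\leq C\beta^n.\label{eq:beta}
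\end{equation}
We must show that $\beta\geq1/2$ and $\beta\geq e^{-1/r}$.

The variable $\xi_n$ takes at most $2^n$ values and $\operatorname{Re}\xi$ has a bounded density. Hence $\|\xi-\xi_n\|_1\geq C^{-1}2^{-n}$, and $\beta\geq1/2$.

The increment $\xi_{n+1}-\xi_n$ is constant on the atoms of $\F_{n+1}$. By lemma \ref{lem:atoms} each of these has probability at least $e^{-n-1}$, so
\[
\|\xi_{n+1}-\xi_n\|_\infty\leq e^{(n+1)/r}\|\xi_{n+1}-\xi_n\|_r\leq C(e^{1/r}\beta)^n.
\]
If $\beta<e^{-1/r}$, these bounds are summable, and the $\xi_n$ are uniformly bounded. By (\ref{eq:beta}) they converge to $\xi$, which is then bounded too. This is impossible for a nondegenerate Gaussian variable.
\end{proof}

\subsection{The critical case}\label{subsec:critical}

At the critical value, the preceding argument shows only that the increments of $\xi_n$ are bounded. To improve on this we restart the argument from every time at once.

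\begin{prop}\label{prop:critical}
If $\rho(A)=e^{K/2}$, then $\sup_t\E|\tX_t|^2=\infty$.
\end{prop}

\begin{proof}
Suppose the supremum is finite, and write $\zeta_n=\xi_{n+1}-\xi_n$. By (\ref{eq:xi_error}),
\begin{equation}
\E|\zeta_n|^2\leq\E|\xi-\xi_n|^2\leq Ce^{-n},\qquad n\geq0.\label{eq:crit}
\end{equation}

\emph{A bound on the largest increments.} For $k\geq1$, call an atom of $\F_k$ \emph{heavy} if its probability is at least half that of the atom of $\F_{k-1}$ containing it. The heavy atoms of $\F_k$ have total probability at least $1/2$. For an atom $H$ of $\F_k$ and $j\geq0$, put
\[
\delta_j(H)\coloneqq e^{k/2}\max_H|\zeta_{k+j}|,\qquad b_{k,j}\coloneqq\sum_{H\text{ heavy in }\F_k}\Pb(H)\delta_j(H)^2.
\]
We claim that
\begin{equation}
\sum_{k=1}^nb_{k,n-k}\leq C,\qquad n\geq1.\label{eq:diag}
\end{equation}

Let $H'$ be an atom of $\F_{n+1}$. For $0\leq k\leq n+1$, let $H'_k$ be the atom of $\F_k$ containing it, and let $a_k=e^k\Pb(H'_k)$. By lemma \ref{lem:atoms} the sequence $a_k$ is nondecreasing. If $H'_k$ is heavy then $a_k\geq\frac e2a_{k-1}$, that is, $a_k\leq\frac{e}{e-2}(a_k-a_{k-1})$. Summing,
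\[
\sum_{1\leq k\leq n:\,H'_k\text{ heavy}}a_k\leq\frac{e}{e-2}\,e^{n+1}\Pb(H').
\]
Now bound the maximum of $|\zeta_n|^2$ on $H$ by the sum of its values on the atoms $H'\subseteq H$, and exchange the order of summation. This shows that the left hand side of (\ref{eq:diag}) is at most $\frac{e}{e-2}e^{n+1}\E|\zeta_n|^2$. The claim follows from (\ref{eq:crit}).

\emph{Choosing a starting time.} By (\ref{eq:diag}), for all $N,J\geq1$,
\[
\sum_{j<J}\frac1N\sum_{k=1}^Nb_{k,j}\leq C\,\frac{N+J}{N}.
\]
Along a suitable subsequence of $N$, the averages $N^{-1}\sum_{k=1}^Nb_{k,j}$ therefore converge for every $j$, to limits $b_j$ with $\sum_jb_j\leq C$. Choose weights $w_j\geq1$ with $w_j\to\infty$ and $\Lambda\coloneqq1+\sum_jw_jb_j<\infty$.

For each $J$ there is then some $k\geq1$ with $\sum_{j<J}w_jb_{k,j}\leq\Lambda$. By Markov's inequality, the heavy atoms $H$ of $\F_k$ for which $\sum_{j<J}w_j\delta_j(H)^2\leq4\Lambda$ have total probability at least $1/4$. On each of them, the Cauchy--Schwarz inequality gives
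\begin{equation}
|\xi_{k+J}-\xi_k|\leq L_Je^{-k/2},\qquad L_J^2\coloneqq4\Lambda\sum_{j<J}w_j^{-1}=o(J).\label{eq:range}
\end{equation}

\emph{Escape of the signal.} Let $s=\lfloor k/K\rfloor$. The vector $W_s$ is independent of $\F_k$ and of the other terms of (\ref{eq:xi}), jointly. After multiplication by a complex number of modulus one, the term $\lambda^{-s-1}u^TW_s$ has real part $|\lambda|^{-s-1}(\operatorname{Re}u)^TW_s$. This is a centred Gaussian variable with standard deviation at least $C^{-1}e^{-k/2}$. Shifting a centred Gaussian variable can only increase the probability that its modulus exceeds a given level, so
\[
\Pb\left(|\xi-\xi_k|>xe^{-k/2}\,\middle|\,\F_k\right)\geq C^{-1}e^{-Cx^2},\qquad x\geq0.
\]
Taking $x=L_J+1$ and using (\ref{eq:range}) and (\ref{eq:crit}),
\[
Ce^{-k-J}\geq\E|\xi-\xi_{k+J}|^2\geq\frac{e^{-k}}{4C}\exp\left[-C(L_J+1)^2\right].
\]
The constants do not depend on $k$ or $J$, and $L_J^2=o(J)$. This is a contradiction for large $J$.
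\end{proof}

\subsection{Discussion of theorem \ref{thm:one}}

\subsubsection{Comparison with the modified Riccati recursion}

For $d=1$ and $A=\lambda$, the recursion (\ref{eq:riccati}) is bounded exactly when $\lambda^2(1-2/\pi)^K<1$. For $K=1$ it therefore predicts the threshold
\[
\sqrt{\pi/(\pi-2)}=1.6588\ldots,\qquad\text{whereas}\qquad\sqrt e=1.6487\ldots.
\]
For $|\lambda|$ strictly between these two numbers, the recursion is bounded while the true mean square error is exponentially large along a subsequence of times. So (\ref{eq:riccati}) is not, in general, even an upper bound up to a constant factor. The two numbers have unrelated origins: one comes from the variance of a half-normal law, the other from the mass of an exponential law above its mean.

Theorem \ref{thm:one} concerns the exact filter. It makes no claim about the approximate filter of \cite{ribeiro}, which uses different thresholds and so generates different bits.

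\subsubsection{Dependence on the order of the moment}

For $1\leq r\leq1/\log2$ the threshold is $2^K$, which is the limit imposed by the data rate alone. For larger $r$ it is $e^{K/r}$. Thus whenever $|\lambda|>1$, all moments of order $r>\max\{1,K/\log|\lambda|\}$ are unbounded in time, although the noise is Gaussian. In mean square, the filter needs $K>2\log|\lambda|$ bits per step, which exceeds the data-rate bound $\log_2|\lambda|$ by the factor $2\log2\approx1.39$. None of these thresholds depends on $Q$ or $R$.

\subsubsection{Example: feedback control}

Add a term $Gu_t$ to the signal equation in (\ref{eq:model}), where $G$ is a matrix with $(A,G)$ stabilizable and the control $u_t$ is $\F_{Kt}$-measurable. Each observation is then shifted by a quantity known to the estimator, so the bits and the error $\tX_t$ are unchanged.

Choose $L$ with $\rho(A-GL)<1$ and set $u_t=-L\,\E[X_t\,|\,\F_{Kt}]$. Then
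\[
X_{t+1}=(A-GL)X_t+GL\tX_t+W_t,
\]
so $X_t$ is bounded in mean square if $\tX_t$ is. Conversely, $\E|X_t|^2\geq\E|\tX_t|^2$ for every choice of controls. Under assumption \ref{assu:one}, the system can therefore be stabilized in mean square from the signs of its innovations if and only if $|\lambda|<e^{K/2}$.

\section{Signals with several unstable modes}

With several unstable modes, successive bits concern different linear functionals of the signal, and a block of time no longer reduces to the splitting of one scalar variable. We work instead with the averaged covariance matrices, one time step at a time.

\begin{assumption}\label{assu:detect}
The pair $(A,c)$ is detectable: $c^Tv\neq0$ for every eigenvector $v\in\mathbb{C}^d$ of $A$ whose eigenvalue has modulus at least $1$.
\end{assumption}

The following deterministic lemma does not require the update from $P_t$ to $P'_t$ to have the Kalman form. Its condition $\delta M(A)^2<1$ is familiar from Riccati equations for single-input systems over fading channels \cite{elia}.

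\begin{lem}\label{lem:matrix}
Let assumption \ref{assu:detect} hold and let $\delta>0$ satisfy $\delta M(A)^2<1$. Suppose that symmetric matrices $P_t,P'_t$ satisfy, for some constant $C$ and all $t\geq0$,
\begin{equation}
0\preceq P'_t\preceq P_t,\qquad c^TP'_tc\leq\delta\,c^TP_tc+C,\qquad P_{t+1}=AP'_tA^T+Q.\label{eq:relations}
\end{equation}
Then $\sup_t\tr P_t<\infty$.
\end{lem}

\begin{proof}
Suppose not. Choose times $t_i\to\infty$ with $\tr P_{t_i}=\max_{t\leq t_i}\tr P_t\to\infty$. After passing to a subsequence, $P_{t_i+s}/\tr P_{t_i}$ and $P'_{t_i+s}/\tr P_{t_i}$ converge for every $s\leq0$, to limits $\Sigma_s$ and $\Sigma'_s$. For $s\leq-1$ these satisfy (\ref{eq:relations}) with $C$ and $Q$ replaced by zero, and $\tr\Sigma_s\leq\tr\Sigma_0=1$.

For $z\in(0,1)$, put $\Sigma(z)=\sum_{s\leq-1}z^{-s}\Sigma_s$ and define $\Sigma'(z)$ likewise. Then
\[
A\Sigma'(z)A^T=z(\Sigma_0+\Sigma(z))\succeq z\Sigma(z).
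\]
Also $\Sigma(z)\neq0$, because $A\Sigma'_{-1}A^T=\Sigma_0\neq0$. Divide by $\tr\Sigma(z)$ and let $z\to1$ along a subsequence. This yields matrices $P\neq0$ and $P'$ with
\begin{equation}
0\preceq P'\preceq P\preceq AP'A^T,\qquad c^TP'c\leq\delta\,c^TPc.\label{eq:limit}
\end{equation}

Let $E$ be the range of $P'$. By (\ref{eq:limit}), $E\subseteq\operatorname{range}P\subseteq AE$. Comparing dimensions, these three spaces coincide, and they are nonzero. From now on regard $P$, $P'$ and $A_E\coloneqq A|_E$ as operators on $E$, and replace $c$ by its orthogonal projection onto $E$.

Since $A_EP'A_E^T\succeq P'\succ0$, testing against the eigenvectors of $A_E^T$ shows that all eigenvalues of $A_E$ have modulus at least $1$. By assumption \ref{assu:detect}, the projection of $c$ is then nonzero, so $c^TPc>0$.

The operator $(P')^{-1/2}P(P')^{-1/2}$ has all eigenvalues at least $1$, and its determinant is at most $(\det A_E)^2\leq M(A)^2$. Each of its eigenvalues is therefore at most $M(A)^2$. Hence
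\[
c^TPc\leq M(A)^2\,c^TP'c\leq\delta M(A)^2\,c^TPc<c^TPc,
\]
a contradiction.
\end{proof}

\begin{thm}\label{thm:several}
Let assumption \ref{assu:detect} hold, and let $\kappa$ be the universal constant of proposition \ref{prop:static}. If
\begin{equation}
M(A)<\max\left\{2^{K/2},\,e^{K/2}/\kappa\right\},\label{eq:sufficient}
\end{equation}
then $\sup_t\E|\tX_t|^2<\infty$. If $\rho(A)\geq e^{K/2}$, then $\sup_t\E|\tX_t|^2=\infty$.
\end{thm}

\begin{proof}
The second claim follows from propositions \ref{prop:lower} and \ref{prop:critical}. For the first, put
\[
P_t\coloneqq\E\Cov(X_t\,|\,\F_{Kt}),\qquad P'_t\coloneqq\E\Cov(X_t\,|\,\F_{K(t+1)}),
\]
so that $\tr P_t=\E|\tX_t|^2$. The first relation in (\ref{eq:relations}) holds by the law of total variance. The third holds because $W_t$ is independent of $X_t$ and $\F_{K(t+1)}$, jointly.

Conditionally on an atom of $\F_{Kt}$, $Y_t$ has a log-concave density, and the next $K$ bits generate the partition $\mathcal{P}_K$ of section \ref{subsec:static} for that density. Let $\delta_K\coloneqq\min\{2^{-K},\kappa^2e^{-K}\}$. By $K$ applications of part 3) of lemma \ref{lem:facts}, or by proposition \ref{prop:static},
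\[
\E\Var(Y_t\,|\,\F_{K(t+1)})\leq\delta_K\,\E\Var(Y_t\,|\,\F_{Kt})=\delta_K(c^TP_tc+R).
\]
Since $c^TX_t=Y_t-V_t$, the triangle inequality in $L^2$ gives
\[
(c^TP'_tc)^{1/2}\leq\left[\delta_K(c^TP_tc+R)\right]^{1/2}+R^{1/2}.
\]
So the second relation in (\ref{eq:relations}) holds for every $\delta>\delta_K$, with a constant depending on $\delta$. Condition (\ref{eq:sufficient}) says that $\delta_KM(A)^2<1$, so $\delta$ can be chosen such that lemma \ref{lem:matrix} applies.
\end{proof}

In particular, one bit per step suffices whenever $M(A)<\sqrt2$, in any dimension.

\begin{rem}
In the proofs of proposition \ref{prop:upper} and of the first claim of theorem \ref{thm:several}, the Gaussian laws enter only through log-concavity and finiteness of moments. These stability results therefore remain true when $X_0$, $W_t$ and $V_t$ have other fixed log-concave laws with the same means and covariances.
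\end{rem}

\subsection*{Example: a cyclic signal}

Let $|\lambda|\geq1$, let $Q$ and $\Cov(X_0)$ be diagonal, and take
\[
A(x_1,\ldots,x_d)=(x_2,\ldots,x_d,\lambda x_1),\qquad c=(1,0,\ldots,0).
\]
Then assumption \ref{assu:detect} holds, $M(A)=|\lambda|$ and $\rho(A)=|\lambda|^{1/d}$.

For $i=0,\ldots,d-1$, the sequences $(c^TX_{i+ds})_{s\geq0}$ are independent scalar Gaussian autoregressions with coefficient $\lambda$. They are observed in turn, and the bits sent about each depend only on that sequence and its own observation noise. Moreover, the $j$th coordinate of $X_t$ differs from $c^TX_{t+j-1}$ by a sum of at most $d-1$ noise terms. Applying theorem \ref{thm:one} to each sequence shows that the mean square error is bounded if and only if $M(A)<e^{K/2}$.

Thus for $d\geq2$ the necessary condition $\rho(A)<e^{K/2}$ is not sufficient. The example also shows that in no dimension can the right hand side of (\ref{eq:sufficient}) be replaced by a number greater than $e^{K/2}$, so that (\ref{eq:sufficient}) is optimal up to the factor $\kappa$. We do not know whether $M(A)<e^{K/2}$ is sufficient for every detectable signal.

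\end{document}
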